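\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\tW}{\tilde W}
\newcommand{\hW}{\widehat W}
\newcommand{\bI}{\breve I}
\newcommand{\bK}{\breve K}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{axiom}[theorem]{Axiom}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-emptiness of strata]{Non-emptiness of strata in the reduction of Shimura varieties: an elementary proof}
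\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the non-emptiness of the \emph{Newton strata}, the \emph{Kottwitz-Rapoport (KR) strata} and the \emph{Ekedahl-Kottwitz-Oort-Rapoport (EKOR) strata} in the special fiber of a Shimura variety of parahoric level. He and Rapoport isolated five axioms on integral models and deduced from them that every expected stratum meets every connected component. With the notation recalled below, their result is as follows.

\begin{theorem}[{\cite[Theorems 4.1 and 5.4, Corollary 6.13]{HR}}]\label{main}
Assume the axioms of section \ref{s:axioms}, where parts b) and c) of Axiom \ref{ax:joint} may be omitted. For every parahoric subgroup $K$ and every geometric connected component $X_K$ of $Sh_K$,
\begin{enumerate}
\item[(i)] $\lambda_K(X_K)=\Adm(\{\mu\})_K$,
\item[(ii)] $\delta_K(X_K)=B(G,\{\mu\})$,
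\item[(iii)] $\upsilon_K(X_K)=\Adm(\{\mu\})^K\cap{}^K\tW$.
\end{enumerate}
\end{theorem}

The deep part is (ii), which contains Rapoport's non-emptiness conjecture \cite[Conj.~7.1]{R} for the models that satisfy the axioms. For particular classes of models this conjecture has also been treated by other methods, comp.\ \cite{VW, Lee, KMS, MY}. Zhou \cite{Zh} verified most of the axioms for Kisin-Pappas models of Hodge type.

In \cite{HR}, part (ii) is deduced from He's proof \cite{H2} of the Kottwitz-Rapoport conjecture \cite{KR2, R}. The crucial point is that every class in $B(G,\{\mu\})$ contains a $\sigma$-straight element of the admissible set. Its proof in \cite{H2} has three inputs. The first is the theory of minimal length elements \cite{HN1} with the Deligne-Lusztig reduction of \cite{H1}. The second is the closure relation between $\sigma$-conjugacy classes in loop groups \cite{Vi, Ham}, which rests on a purity theorem and on the dimension formula for affine Deligne-Lusztig varieties. The third is the theorem of He and Nie \cite{HN2} on the maximal element of $B(G,\{\mu\})$, proved by reduction to the superbasic case and an explicit analysis of that case. Earlier converses to Mazur's inequality, notably those of Wintenberger \cite{Wi} and Gashi \cite{Ga}, concern quasi-split groups. We know of no other proof for general $G$.

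Our aim is to prove Theorem \ref{main}, for arbitrary $G$, without any of these three inputs. We use Kottwitz's description of $B(G)$, basic Bruhat-Tits theory and the subword property of the Bruhat order. There is no reduction to special groups and no case distinction, and the maximal element of $B(G,\{\mu\})$ plays no role. The proof rests on two observations. First, if $x$ is straight, then a single inequality $x*v\le v*y$ between Demazure products forces a straight conjugate of $x$ to lie below $y$ (Lemma \ref{descent}). Second, such an inequality, with $y$ coming from a maximal element of the admissible set, is obtained by solving one linear equation involving a twisted Coxeter element (Lemma \ref{coxeter}). As a complement, the first observation gives short proofs of the closure relations of \cite{HR}.

We have not found these two arguments in the literature, but much of what surrounds them is known. The proof of (i) and the passage from straight elements to Newton strata are those of \cite{HR}. The construction of straight elements is a form of the one in \cite{GHKR, HN1}. Reading off the Newton point from the growth of the powers of Frobenius is classical, comp.\ \cite{CN}, and the growth of Demazure powers is compared with that of straight elements in \cite{H3}. That a twisted Coxeter element has no fixed vector is due to Springer \cite[Lemma 7.4]{Sp}. This fact is used in \cite{HN2} to construct elements with a given Newton point; see \cite{HNY} for another use of Coxeter elements in this subject.

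The note is arranged as follows. Sections \ref{s:recoll} and \ref{s:axioms} contain the background and the axioms, and section \ref{s:KR} treats KR strata. Section \ref{s:Newton} contains the new argument and the proof of (ii). Section \ref{s:EKOR} treats EKOR strata. Subsections \ref{ss:closure}, \ref{ss:EKORclosure} and \ref{ss:EKORNewton} are complements and are not needed for Theorem \ref{main}.

\section{Recollections on alcoves and on $B(G)$}\label{s:recoll}

\subsection{Alcoves}
Let $G$ be a connected reductive group over $\BQ_p$. Let $L=\breve\BQ_p$, with Frobenius $\sigma$, and let $\Gamma_0\subset\Gamma$ be the inertia group and the absolute Galois group of $\BQ_p$. Fix an Iwahori subgroup $I$. Parahoric subgroups $K$ are assumed to contain $I$, and $\bI\subset\bK$ are the corresponding subgroups of $G(L)$. Let $S$ be a maximal $L$-split torus, defined over $\BQ_p$, whose apartment contains the alcove $\fa$ fixed by $\bI$. Let $T$ and $N$ be its centralizer and its normalizer. The Iwahori Weyl group
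\[
\tW=N(L)/(T(L)\cap\bI)=X_*(T)_{\Gamma_0}\rtimes W_0
\]
contains the affine Weyl group $W_a$ of a reduced root system $\Sigma$, and $\tW/W_a=\pi_1(G)_{\Gamma_0}$, cf.\ \cite{HaR}. We use the same letter for an element of $\tW$ and for a lift to $N(L)$.

Write $X_*(T)_{\Gamma_0}\otimes\BR=V\oplus Z$, where $V$ is spanned by the coroots and $Z$ is fixed by $W_0$. We identify the reduced apartment with $V$ in such a way that the walls are the hyperplanes $\alpha=n$ with $\alpha\in\Sigma$, $n\in\BZ$, that $W_0$ is the stabilizer of $0$ in $W_a$, and that $t^\lambda$ translates by the $V$-component of $\lambda$. For $z\in V$, let $z^+$ be the dominant element of $W_0z$. We write $z\le z'$ if $z'-z$ is a non-negative combination of positive coroots.

The group $\hW=\tW\rtimes\langle\sigma\rangle$ acts on $V$ by affine isometries, for a suitable scalar product, and $\sigma\fa=\fa$. Let $\vec x$ be the linear part of $x\in\hW$, and let $\sigma_0$ be the element of $W_0\vec\sigma$ which preserves the dominant chamber. Some power $x^d$, $d\ge1$, acts as a translation, whose vector we write as $d\nu_x$. Then
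\[
\vec x\,\nu_x=\nu_x,\qquad \nu_{uxu^{-1}}=\vec u\,\nu_x,\qquad x^nz=n\nu_x+O(1)\quad\text{for each } z\in V .
\]

For $\nu\in V$, let $W_\nu\subset W_a$ be generated by the reflections in the walls parallel to $\nu$, i.e., the walls $\alpha=n$ with $\alpha(\nu)=0$. A \emph{$\nu$-alcove} is a connected component of the complement of these walls. The group $W_\nu$ permutes the $\nu$-alcoves simply transitively, and the closure of a $\nu$-alcove meets each $W_\nu$-orbit in exactly one point \cite[V, \S3]{Bo}.

\subsection{The Bruhat order}
We transport the Bruhat order of $W_a$ to the set of alcoves by $v\mapsto v\fa$. For $x,y\in\hW$, the relation $x\le y$ means that $W_ax=W_ay$ and $x\fa\le y\fa$. The length $\ell(x)$ is the number of walls between $\fa$ and $x\fa$. We use the following standard facts. For the first two see \cite[Ch.~2]{BB} and \cite[\S1]{H0}; the third is the multiplication rule in a Tits system.

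\begin{enumerate}
\item[(W1)] If a wall $H$ separates an alcove $\fc$ from $\fa$, then the reflection $r_H$ satisfies $r_H\fc<\fc$. Among the alcoves whose closure contains a given point there is a largest one, since they correspond to a coset of a finite standard parabolic subgroup.

\item[(W2)] The set $\{x'y'\mid x'\le x,\ y'\le y\}$ has a largest element, the \emph{Demazure product} $x*y$. It has the form $xy'$ with $y'\le y$. The product $*$ is associative and increasing in each variable. If $xy$ or $x*y$ has length $\ell(x)+\ell(y)$, then $x*y=xy$. By the subword property, every element $\le x*y$ can be written as $x'y'$ with $x'\le x$, $y'\le y$ and $\ell(x'y')=\ell(x')+\ell(y')$.

\item[(W3)] In $G(L)\rtimes\langle\sigma\rangle$, the set $\bI x\bI y\bI$ lies in $\bigcup_{x'\le x}\bI x'y\bI$ and in $\bigcup_{y'\le y}\bI xy'\bI$. It equals $\bI xy\bI$ if $\ell(xy)=\ell(x)+\ell(y)$.
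\end{enumerate}

Let $\{\mu\}$ be a conjugacy class of cocharacters of $G$. We write $\mu$ for the image in $X_*(T)_{\Gamma_0}$ of its dominant representative, and also for the $V$-component of this image. Set
\[
\Adm(\{\mu\})=\{w\in\tW\mid w\le t^{\mu'}\text{ for some }\mu'\in W_0\mu\}.
\]
Its smallest element is the element $\tau\in W_at^\mu$ of length zero. Let $W_K\subset W_a$ be the finite Weyl group of $\bK$, and ${}^K\tW$ the set of minimal representatives of $W_K\backslash\tW$. We put $\Adm(\{\mu\})^K=W_K\Adm(\{\mu\})W_K$ and denote by $\Adm(\{\mu\})_K$ its image in $W_K\backslash\tW/W_K$.

\subsection{The set $B(G)$}\label{ss:BG}
A $\sigma$-conjugacy class $[b]\in B(G)$ of $G(L)$ is determined by its dominant Newton point $\nu([b])$ and by $\kappa([b])\in\pi_1(G)_\Gamma$, cf.\ \cite[4.13]{Ko2}. On $\bI w\bI$, the map $\kappa$ is constant, with value the image of $w$ in the $\sigma$-coinvariants $\pi_1(G)_\Gamma$ of $\tW/W_a$. One writes $[b]\le[b']$ if $\kappa([b])=\kappa([b'])$ and $\nu([b])\le\nu([b'])$, and
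\[
B(G,\{\mu\})=\{[b]\mid \kappa([b])=\kappa([t^\mu]),\ \nu([b])\le\ov\mu\},
\]
where $\ov\mu$ is the average of the $\sigma_0$-orbit of $\mu$. The $Z$-components of $\nu([b])$ and of $\ov\mu$ are obtained from $\kappa([b])$ and $\kappa([t^\mu])$ by Galois averaging. We may therefore discard them, and we regard all Newton points as elements of $V$. The definition of the Newton point \cite[\S4]{Ko1} gives
\[
\nu([w])=\nu_{w\sigma}^+\qquad (w\in\tW).
\]

Every class $[b]$ meets $N(L)$, for the following well-known reason. The $\sigma$-centralizer $J_b$ is a $\BQ_p$-form of a Levi subgroup of $G_L$, with Frobenius $g\mapsto b\sigma(g)b^{-1}$, cf.\ \cite[3.3]{Ko2}. It has a maximal $L$-split torus defined over $\BQ_p$ \cite[5.1.12]{BT}. This torus equals $gSg^{-1}$ for some $g\in G(L)$, and then $g^{-1}b\sigma(g)\in N(L)$. After a further $\sigma$-conjugation by an element of $N(L)$, we obtain:
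\begin{equation}\label{rep}
\text{if $\kappa([b])=\kappa([t^\mu])$, then $[b]=[w]$ for some $w\in W_at^\mu$.}
\end{equation}

\section{The axioms of He and Rapoport}\label{s:axioms}

Suppose that $(G,\{\mu\})$ comes from a Shimura datum. Fix the level away from $p$, and let $Sh_K$ be the geometric special fiber of an integral model with level $K$ at $p$. We recall what the axioms of \cite[\S3]{HR} say about these special fibers.

\begin{axiom}[Change of parahoric]\label{ax:change}
For $K\subset K'$ there is a proper surjective morphism $\pi_{K,K'}\colon Sh_K\to Sh_{K'}$.
\end{axiom}

The maps in the next three axioms are required to be compatible with the $\pi_{K,K'}$.

\begin{axiom}[Local models]\label{ax:local}
There is a smooth morphism $\lambda_K$ from $Sh_K$ to the quotient stack of the special fiber of the local model by the parahoric group scheme. The orbits are indexed by $\Adm(\{\mu\})_K$, and their closure relation is the Bruhat order.
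\end{axiom}

We also write $\lambda_K$ for the resulting map $Sh_K\to\Adm(\{\mu\})_K$. Its fibers are the KR strata $KR_{K,w}$.

\begin{axiom}[Newton stratification]\label{ax:newton}
There is a map $\delta_K\colon Sh_K\to B(G)$ with locally closed fibers $S_{K,[b]}$, and $S_{K,[b]}$ meets $\ov S_{K,[b']}$ only if $[b]\le[b']$.
\end{axiom}

\begin{axiom}[Joint stratification]\label{ax:joint}
a) There is a map $\Upsilon_K$ from $Sh_K$ to the set $G(L)/\bK_\sigma$ of $\bK$-$\sigma$-conjugacy classes. Its composites with the projections to $\bK\backslash G(L)/\bK=W_K\backslash\tW/W_K$ and to $B(G)$ are $\lambda_K$ and $\delta_K$.

b) The image of $\Upsilon_K$ is the full preimage of the image of $\lambda_K$.

c) The morphism $\pi_{K,K'}$ maps each non-empty fiber of $\Upsilon_K$ onto the corresponding fiber of $\Upsilon_{K'}$, with finite fibers.
\end{axiom}

\begin{axiom}[Basic non-emptiness]\label{ax:basic}
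Each connected component of $Sh_I$ meets $KR_{I,\tau}$.
\end{axiom}

Parts b) and c) of Axiom \ref{ax:joint} are used only in subsection \ref{ss:EKORclosure}. Part a) has the following consequence.
\begin{equation}\label{dict}
\text{If $\xi\in\pi_{I,K}(KR_{I,w})$, then some $b\in\bI w\bI$ represents both $\Upsilon_K(\xi)$ and $\delta_K(\xi)$.}
\end{equation}

\section{KR strata}\label{s:KR}

We repeat the short argument of \cite[\S4]{HR}.

\begin{proposition}\label{KR}
For every $w\in\Adm(\{\mu\})$, the set $\pi_{I,K}(KR_{I,w})$ meets every connected component $X_K$ of $Sh_K$.
\end{proposition}

\begin{proof}
Being smooth, $\lambda_I$ is open, so taking preimages under $\lambda_I$ commutes with taking closures. Hence
\begin{equation}\label{KRclosure}
\ov{KR}_{I,w}=\bigcup\nolimits_{w'\le w}KR_{I,w'} .
\end{equation}
Since $\pi_{I,K}$ is surjective, some connected component $X_I$ of $Sh_I$ maps into $X_K$. It is open, and it meets $KR_{I,\tau}\subset\ov{KR}_{I,w}$ by Axiom \ref{ax:basic}. So it meets $KR_{I,w}$.
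\end{proof}

As $\Adm(\{\mu\})$ maps onto $\Adm(\{\mu\})_K$, this proves Theorem \ref{main} (i).

\section{Newton strata}\label{s:Newton}

\subsection{Straight elements}
An element $x\in\hW$ is \emph{straight} if $\ell(x^n)=n\ell(x)$ for all $n\ge1$. An element $w\in\tW$ is \emph{$\sigma$-straight} if $w\sigma$ is straight. Note that
\begin{equation}\label{conj}
\text{if $x$ is straight and $y=v^{-1}xv$ has length $\le\ell(x)$, then $y$ is straight of length $\ell(x)$.}
\end{equation}
Indeed, $m\,\ell(y^n)\ge\ell(y^{mn})\ge mn\,\ell(x)-2\ell(v)$ for all $m$, so that $n\ell(y)\ge\ell(y^n)\ge n\ell(x)$.

The first two lemmas provide straight elements.

\begin{lemma}\label{axis}
Let $x\in\hW$, and suppose that $xe=e+\nu_x$ for some $e\in\fa$. Then $x$ is straight. Furthermore, let $v\in W_a$, and suppose that the closure of $v\fa$ contains a point $q$ such that $\alpha(q)>\alpha(e)$ for all roots with $\alpha(\nu_x)>0$. Then $x*v=xv$.
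\end{lemma}

\begin{proof}
We have $x^ne=e+n\nu_x$ for all $n\in\BZ$. So the segment $[e,x^ne]$ consists of the $n$ segments $x^i[e,xe]$, each of which crosses $\ell(x)$ walls. Thus $x$ is straight.

A wall between $x^{-1}e$ and $e$ has an equation $\alpha=n$ with $\alpha(\nu_x)>0$ and $n<\alpha(e)<\alpha(q)$. Hence no wall separates $\fa$ from both $x^{-1}\fa$ and $v\fa$. This means that $\ell(xv)=\ell(x)+\ell(v)$.
\end{proof}

\begin{lemma}\label{straighten}
Let $x_0\in\hW$, put $\nu=\nu_{x_0}$, and let $A$ be a $\nu$-alcove. There are $x\in W_\nu x_0$ and $e\in A$ such that $xA=A$, $\nu_x=\nu$ and $xe=e+\nu$.
\end{lemma}

\begin{proof}
Since $\vec x_0$ fixes $\nu$, the element $x_0$ permutes the $\nu$-alcoves. So some $x\in W_\nu x_0$ preserves $A$. Let $U$ be the span of the coroots $\alpha^\vee$ with $\alpha(\nu)=0$. The elements $x$ and $x_0$ act in the same way on $V/U$, so $\nu_x-\nu\in U$. A root with $\alpha(\nu)=0$ is bounded on $A$, and therefore vanishes on $\nu_x$. So $\nu_x-\nu$ is also orthogonal to $U$, and $\nu_x=\nu$. Now $z\mapsto xz-\nu$ is an affine map of finite order which preserves the convex set $A$. Take for $e$ the barycenter of one of its orbits in $A$.
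\end{proof}

Any point of $e+\BR\nu$ can serve in place of $e$, and a general such point lies on no wall. By Lemma \ref{axis}, a $W_a$-conjugate of $x$ is therefore straight.

The next lemma is the first of the two main steps.

\begin{lemma}\label{descent}
Let $x,y\in\hW$, with $x$ straight. If $x*v\le v*y$ for some $v\in W_a$, then some straight $W_a$-conjugate of $x$ is $\le y$.
\end{lemma}

\begin{proof}
Take $v$ of minimal length with $x*v\le v*y$. By (W2), we can write $x*v=v'y'=v'*y'$ with $v'\le v$, $y'\le y$ and $\ell(v'y')=\ell(v')+\ell(y')$. Then $x*v'\le x*v\le v'*y$, so $v'=v$ by minimality. Thus $x*v=v*y'$, and by associativity
\[
x^n*v=v*y'*\dots*y'\qquad\text{($n$ factors $y'$)}.
\]
Hence $n\ell(x)\le\ell(v)+n\ell(y')$ for all $n$, and so $\ell(x)\le\ell(y')$. On the other hand,
\[
\ell(v)+\ell(y')=\ell(x*v)\le\ell(x)+\ell(v).
\]
Equality must hold here. So $\ell(y')=\ell(x)$ and $xv=x*v=vy'$. The element $y'=v^{-1}xv$ is straight by \eqref{conj}.
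\end{proof}

\subsection{Newton points on a double coset}
Both parts of the following proposition are known \cite{H1, H2}; part b) is Mazur's inequality. We derive them from one limit formula.

\begin{proposition}\label{cell}
Let $w\in\tW$ and $b\in\bI w\bI$.

a) If $w$ is $\sigma$-straight, then $[b]=[w]$.

b) If $w\in\Adm(\{\mu\})$, then $[b]\in B(G,\{\mu\})$.
\end{proposition}

\begin{proof}
Since $\kappa([b])=\kappa([w])$, only the Newton point is in question. Define $x_n\in\hW$ by $(b\sigma)^n\in\bI x_n\bI$. Let $e$ be the barycenter of $\fa$, which is fixed by $\sigma$. By subsection \ref{ss:BG}, we have $b\sigma=gxg^{-1}$ with $x\in N(L)\sigma$ and $g\in\bI u\bI$ for some $u\in\tW$. By (W3), $x_n=u'x^nu''$, where $u'\le u$ and $u''\le u^{-1}$ range over finite sets. Hence $x_ne=n\,\vec u'\nu_x+O(1)$, and
\begin{equation}\label{limit}
\nu([b])=\nu_x^+=\lim_{n\to\infty}\tfrac1n\,(x_ne-e)^+ .
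\end{equation}

a) Here $x_n=(w\sigma)^n$ by (W3). So $\nu([b])=\nu^+_{w\sigma}=\nu([w])$.

b) We first recall from \cite{KR1} that
\begin{equation}\label{perm}
w'z-z\in\Conv(W_0\mu)\qquad\text{for } w'\in\Adm(\{\mu\}),\ z\in\fa,
\end{equation}
where $\Conv$ denotes the convex hull. Indeed, let $w'\le t^{\mu'}$. By continuity, we may assume that $[z,z+\mu']$ crosses the walls one at a time, say in the order $H_1,\dots,H_l$. The subword property gives $w'=r_{H_{i_1}}\cdots r_{H_{i_j}}t^{\mu'}$ with $i_1<\dots<i_j$. Reflect in $H_{i_j}$ the part of the path that follows its crossing with this wall, then do the same for $H_{i_{j-1}}$, and so on. The resulting path runs from $z$ to $w'z$ in unit time with velocities in $W_0\mu$. This proves \eqref{perm}.

By (W3), we have $x_{i+1}=x_iw_i\sigma$ with $w_i\le w$. Since $\vec x_i\in W_0\sigma_0^i$, we obtain
\[
x_{i+1}e-x_ie=\vec x_i(w_ie-e)\in\Conv(W_0\sigma_0^i\mu).
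\]
This polytope is $W_0$-stable, and all its points are $\le\sigma_0^i\mu$. Summing over $i$ gives $(x_ne-e)^+\le\sum_{i=0}^{n-1}\sigma_0^i\mu$. Now \eqref{limit} yields $\nu([b])\le\ov\mu$.
\end{proof}

\subsection{Straight elements in the admissible set}
The second main step turns the inequality $\nu\le\ov\mu$ into a chain of reflections.

\begin{lemma}\label{coxeter}
Let $x_0\in\tW\sigma$. Suppose that $\nu=\nu_{x_0}$ is dominant and that $\nu\le\ov\mu$. Then there are a point $q\in V$ and simple roots $\alpha_1,\dots,\alpha_k$ with $\alpha_i(\nu)>0$ such that the points $q_0=q+\mu$ and $q_i=s_{\alpha_i}q_{i-1}$ satisfy
\[
\alpha_i(q_{i-1})\ge0\quad(1\le i\le k),\qquad q_k\in W_\nu x_0q .
\]
\end{lemma}

\begin{proof}
Write $\vec x_0=m\sigma_0$ with $m\in W_0$. Then $\sigma_0\nu=m^{-1}\nu$ is dominant and conjugate to $\nu$, hence equal to $\nu$. So the set $J$ of simple roots vanishing on $\nu$ is $\sigma_0$-stable, and $m$ lies in its Weyl group $W_J\subset W_\nu$.

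Choose representatives $\alpha_1,\dots,\alpha_r$ of the $\sigma_0$-orbits of simple roots, numbered so that those outside $J$ are $\alpha_1,\dots,\alpha_k$. Let $\omega_i$ be the sum of the fundamental weights belonging to the orbit of $\alpha_i$. It is $\sigma_0$-invariant, and $\omega_i(\alpha_j^\vee)=\delta_{ij}$. Put $c=s_{\alpha_r}\cdots s_{\alpha_1}$. For $z\in V$, set $z_0=z$ and $z_i=s_{\alpha_i}z_{i-1}$. Then $z-cz=\sum_j\alpha_j(z_{j-1})\alpha_j^\vee$, so
\begin{equation}\label{steps}
\alpha_i(z_{i-1})=\omega_i(z-cz)\qquad(1\le i\le r).
\end{equation}

If $cz=\sigma_0z$, the right side of \eqref{steps} vanishes. Then all $z_i$ equal $z$, so $z$ is fixed by $\sigma_0$ and killed by all $\alpha_i$, whence $z=0$. Thus $c-\sigma_0$ is invertible. As $m^{-1}x_0$ has linear part $\sigma_0$, there is a point $q$ with
\[
c(q+\mu)=m^{-1}x_0q .
\]
For this point, $q_k=s_{\alpha_{k+1}}\cdots s_{\alpha_r}m^{-1}x_0q\in W_Jx_0q$.

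Let $i\le k$. Then $\omega_i$ is invariant under $W_J$, hence under $\vec x_0$. So $\omega_i(x_0z-z)$ does not depend on $z$, and iterating $x_0$ shows that its value is $\omega_i(\nu)$. By \eqref{steps},
\[
\alpha_i(q_{i-1})=\omega_i(q+\mu-x_0q)=\omega_i(\mu-\nu)=\omega_i(\ov\mu-\nu)\ge0 .\qedhere
\]
\end{proof}

\begin{theorem}[{comp.\ \cite[Proposition 4.1]{H2}}]\label{existence}
Every class in $B(G,\{\mu\})$ contains a $\sigma$-straight element of $\Adm(\{\mu\})$.
\end{theorem}

\begin{proof}
Let $[b]\in B(G,\{\mu\})$ and $\nu=\nu([b])$. By \eqref{rep} and conjugation by $W_0$, there is $x_0\in W_at^\mu\sigma$ with $\nu_{x_0}=\nu$. Take $q$ and $q_0,\dots,q_k$ as in Lemma \ref{coxeter}. Choose a $\nu$-alcove $A$ with $q\in\ov A$, and take $x\in W_\nu x_0$ and $e\in A$ as in Lemma \ref{straighten}. Moving $e$ far enough in the direction $-\nu$, we may assume that $e$ lies in an alcove $\fb$ and that
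\begin{equation}\label{far}
\alpha(e)<0\quad\text{and}\quad\alpha(e)<\alpha(q)\qquad\text{for all roots with }\alpha(\nu)>0 .
\end{equation}

Write $\fb=u\fa$ with $u\in W_a$. Let $\le_\fb$ be the Bruhat order on alcoves with base $\fb$, i.e., the transform of $\le$ under $u$. For $z\in V$, let $\fc(z)$ be the largest alcove for $\le_\fb$ whose closure contains $z$. If a wall $H$ contains $z$ or separates $z$ from $e$, then
\begin{equation}\label{down}
\fc(r_Hz)\le_\fb\fc(z).
\end{equation}
This is trivial if $z\in H$. Otherwise the alcove $r_H\fc(r_Hz)$, which has $z$ in its closure, is separated from $\fb$ by $H$. So (W1) gives $\fc(r_Hz)\le_\fb r_H\fc(r_Hz)\le_\fb\fc(z)$.

Since $\alpha_i(e)<0\le\alpha_i(q_{i-1})$, the inequality \eqref{down} applies to each step from $q_0=q+\mu$ to $q_k$. From $q_k$ we continue by reflecting, as long as possible, in a wall parallel to $\nu$ which separates the current point from $e$. The distance to $e$ decreases each time and $W_\nu q_k$ is discrete, so the process ends at the unique point of $W_\nu q_k\cap\ov A$. This point is $xq$, because $xq\in W_\nu x_0q=W_\nu q_k$ and $x\ov A=\ov A$. Therefore $\fc(xq)\le_\fb\fc(q+\mu)$.

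The alcove $\fc=\fc(q+\mu)-\mu$ has $q$ in its closure. Hence
\begin{equation}\label{key}
x\fc\ \le_\fb\ \fc(xq)\ \le_\fb\ \fc+\mu .
\end{equation}
Write $\fc=uv\fa$ with $v\in W_a$. Put $x'=u^{-1}xu$, and define $\mu'\in W_0\mu$ by $t^\mu uv=uvt^{\mu'}$. The elements $x'v$ and $vt^{\mu'}\sigma$ lie in the same $W_a$-coset, so \eqref{key} says that $x'v\le vt^{\mu'}\sigma$. By \eqref{far}, Lemma \ref{axis} applies to $x'$ and $v$, with the points $u^{-1}e$ and $u^{-1}q$. Thus $x'$ is straight, and
\[
x'*v=x'v\le vt^{\mu'}\sigma\le v*(t^{\mu'}\sigma).
\]
By Lemma \ref{descent}, there is a straight conjugate $w\sigma$ of $x'$ with $w\le t^{\mu'}$. We have $\nu([w])=\nu$ and $\kappa([w])=\kappa([t^\mu])$. Hence $[w]=[b]$.
\end{proof}

\begin{remark}
We have not used that $\{\mu\}$ comes from a Shimura datum, or that it is minuscule. So Theorem \ref{existence} and Proposition \ref{cell} b) reprove the Kottwitz-Rapoport conjecture at Iwahori level for every pair $(G,\{\mu\})$.
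\end{remark}

\subsection{Non-emptiness}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Since $\pi_{I,K}$ is surjective, every point of $X_K$ lies in $\pi_{I,K}(KR_{I,w})$ for some $w\in\Adm(\{\mu\})$. By \eqref{dict} and Proposition \ref{cell} b), we get $\delta_K(X_K)\subset B(G,\{\mu\})$.

Conversely, let $[b]\in B(G,\{\mu\})$. Theorem \ref{existence} provides a $\sigma$-straight $w\in\Adm(\{\mu\})$ with $[w]=[b]$. By \eqref{dict} and Proposition \ref{cell} a), the set $\pi_{I,K}(KR_{I,w})$ is contained in $S_{K,[b]}$. By Proposition \ref{KR}, it meets $X_K$.
\end{proof}

\subsection{Closure relation}\label{ss:closure}
Lemma \ref{descent} also gives a direct proof of the implication in \cite[Theorem B]{H2} for which purity is used there.

\begin{proposition}\label{order}
Let $x_0,y\in\hW$ lie in the same $W_a$-coset, and suppose that $\nu_{x_0}^+\le\nu_y^+$. Then there is a straight element $y'\le y$ with $\nu_{y'}^+=\nu_{x_0}^+$.
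\end{proposition}

\begin{proof}
By Lemma \ref{straighten} and conjugation, there are $x\in W_ax_0$ and $e\in\fa$ with $\nu_x^+=\nu_{x_0}^+$ and $xe=e+\nu_x$. In view of Lemmas \ref{axis} and \ref{descent}, it suffices to find $v\in W_a$ with $x*v\le v*y$.

For a simple reflection $s$ of $W_a$ and $h,u\in\hW$, we have $h\le u*s$ if and only if $\min(h,hs)\le u$. Applying this along a reduced expression of $y$, comp.\ \cite[\S1]{H0}, we obtain a map $\phi\colon W_a\to W_a$ such that
\[
x*v\le u*y\iff\phi(v)\le u .
\]
This equivalence shows that $\phi$ is increasing, so $1\le\phi(1)\le\phi^2(1)\le\cdots$. If this sequence is bounded above, it reaches a fixed point $v$, and we are done.

Let $C$ be a closed Weyl chamber containing $\nu_x$, and let $\nu'$ be the conjugate of $\nu_y$ in $C$. Choose $d\ge1$ such that $x^d$ and $y^d$ act as translations and $\lambda=d(\nu'-\nu_x)$ is a sum of coroots which are positive for $C$. Choose $u\in W_a$ with $\vec u\nu_y=\nu'$ and with $u\fa$ sufficiently deep in $C$. Put $u_i=x^iuy^{-i}\in W_a$ for $0\le i\le d$.

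The roots with $\alpha(\nu_x)>0$ are positive for $C$ and are permuted by $\vec x$, so they are large on all the alcoves $u_i\fa$. By Lemma \ref{axis}, $x*u_i=xu_i=u_{i+1}y\le u_{i+1}*y$ for $i<d$. Thus $\phi(u_i)\le u_{i+1}$, and $\phi^d(u)\le u_d=t^{-\lambda}u$.

Finally, $t^{-\lambda}u\le u$. Indeed, an alcove on which $n<\alpha<n+1$ is translated by $-\alpha^\vee$ if we reflect it in $\alpha=n$ and then in $\alpha=n-1$, and for $n\ge2$ both reflections lower it by (W1). Hence $\phi^{jd}(1)\le\phi^{jd}(u)\le u$ for all $j$, which is the required bound.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.6]{HR}}]
For $[b],[b']\in B(G,\{\mu\})$, the stratum $S_{K,[b]}$ meets $\ov S_{K,[b']}$ if and only if $[b]\le[b']$.
\end{theorem}

\begin{proof}
Necessity is contained in Axiom \ref{ax:newton}. Suppose that $[b]\le[b']$. Theorem \ref{existence} gives a $\sigma$-straight $w'\in\Adm(\{\mu\})$ in $[b']$. Then \eqref{rep} and Proposition \ref{order} give a $\sigma$-straight $w\le w'$ in $[b]$. The stratum $KR_{I,w}$ is non-empty and lies in $\ov{KR}_{I,w'}$ by \eqref{KRclosure}. By \eqref{dict} and Proposition \ref{cell} a), its image under $\pi_{I,K}$ lies in $S_{K,[b]}\cap\ov S_{K,[b']}$.
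\end{proof}

\section{EKOR strata}\label{s:EKOR}

\subsection{Definition and non-emptiness}
Let $\bK_1\subset\bI$ be the pro-unipotent radical of $\bK$. Write $\bK_\sigma(\bI w\bI)$ for the set of $\bK$-$\sigma$-conjugates of elements of $\bI w\bI$. The definition of EKOR strata rests on a decomposition due to Lusztig \cite{Lu}, see \cite[Theorem 6.1]{HR}: the map $w\mapsto\bK_\sigma(\bI w\bI)$ is a bijection from ${}^K\tW$ onto the set of orbits of $\bK_\sigma(\bK_1\times\bK_1)$ on $G(L)$. One defines $\upsilon_K\colon Sh_K\to{}^K\tW$ by requiring that $\Upsilon_K(\xi)$ lie in the orbit indexed by $\upsilon_K(\xi)$. The fibers of $\upsilon_K$ are the strata $EKOR_{K,w}$.

The following lemma is \cite[Theorem 6.1]{H2}. The last step of our proof is also the last step of the proof by Haines and He \cite{HH}.

\begin{lemma}\label{compat}
We have $\Adm(\{\mu\})^K\cap{}^K\tW\subset\Adm(\{\mu\})$.
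\end{lemma}

\begin{proof}
An element $w$ of the left side is the minimal element of a coset $W_Kw'u$, with $u\in W_K$ and $w'\le t^{\mu'}$ for some $\mu'\in W_0\mu$. By (W2), there are $u'\in W_K$ and $\mu''\in W_0\mu$ with
\[
w'u\le t^{\mu'}*u=t^{\mu'}u'=u't^{\mu''}.
\]
Passage to minimal coset representatives preserves the Bruhat order \cite[Proposition 2.5.1]{BB}. So $w\le\min(W_Kt^{\mu''})\le t^{\mu''}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
If $\upsilon_K(\xi)=w$, then $\lambda_K(\xi)=W_KwW_K$, so $w\in\Adm(\{\mu\})^K$. Conversely, let $w\in\Adm(\{\mu\})^K\cap{}^K\tW$. By Lemma \ref{compat} and Proposition \ref{KR}, the set $\pi_{I,K}(KR_{I,w})$ meets $X_K$. By \eqref{dict}, it is contained in $EKOR_{K,w}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Closure relation}\label{ss:EKORclosure}
For $w,w'\in{}^K\tW$, write $w'\preceq w$ if $vw'\sigma(v)^{-1}\le w$ for some $v\in W_K$. In this subsection we assume all of Axiom \ref{ax:joint}.

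\begin{theorem}[{\cite[Theorem 6.15]{HR}}]
For $w\in\Adm(\{\mu\})^K\cap{}^K\tW$, the stratum $EKOR_{K,w}$ is locally closed, and its closure is the union of the $EKOR_{K,w'}$ with $w'\preceq w$.
\end{theorem}

\begin{proof}
Let $u\in\Adm(\{\mu\})$. By Proposition \ref{KR} and Axiom \ref{ax:joint} b), every element of $\bI u\bI$ represents a value of $\Upsilon_I$. By \eqref{dict} and Axiom \ref{ax:joint} c), the set $\pi_{I,K}(KR_{I,u})$ is therefore the full preimage of $\bK_\sigma(\bI u\bI)$ under $\Upsilon_K$. This applies to all $u\le w$, by Lemma \ref{compat}. Since $\pi_{I,K}$ is proper, \eqref{KRclosure} shows that the closure of $EKOR_{K,w}$ is the preimage of
\[
Y=\bigcup\nolimits_{u\le w}\bK_\sigma(\bI u\bI).
\]
The set $Y$ is stable under $\bK_\sigma(\bK_1\times\bK_1)$. So we have to show that $w'\in{}^K\tW$ lies in $Y$ if and only if $w'\preceq w$. Sufficiency is clear.

Suppose that $w'\in Y$, and put $x=w'\sigma$ and $y=w\sigma$. Note that $\ell(vx)=\ell(v)+\ell(x)$ for all $v\in W_K$. We have $gx=b\sigma g$ with $g\in\bI v\bI$ and $b\in\bI u\bI$, for some $v\in W_K$ and $u\le w$. By (W3), $vx\le y*v$. As in Lemma \ref{descent}, take $v\in W_K$ of minimal length with this property, and write $vx=y'v'$ with $y'\le y$ and $v'\le v$. Then $v'x\le vx\le y*v'$, so $v'=v$. Thus $vxv^{-1}=y'\le y$, i.e., $w'\preceq w$.

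Finally, let $w'\preceq w$ and $w'\ne w$. Then $vw'\sigma(v)^{-1}\ne w$ for all $v\in W_K$, since $w$ and $w'$ index different orbits. As $\ell(vw'\sigma(v)^{-1})\ge\ell(w')$, we get $\ell(w')<\ell(w)$. Hence the closure of $EKOR_{K,w'}$ does not meet $EKOR_{K,w}$. It follows that $EKOR_{K,w}$ is open in its closure.
\end{proof}

\subsection{EKOR strata inside Newton strata}\label{ss:EKORNewton}

\begin{theorem}[{\cite[Theorem 6.18]{HR}}]
For $[b]\in B(G,\{\mu\})$, the stratum $S_{K,[b]}$ contains $EKOR_{K,w}$ for some $w\in\Adm(\{\mu\})^K\cap{}^K\tW$.
\end{theorem}

\begin{proof}
Let $w'\in\Adm(\{\mu\})$ be a $\sigma$-straight element of $[b]$, and put $y_0=w'\sigma$. As long as there is a simple reflection $s_i\in W_K$ with $s_iy_{i-1}<y_{i-1}$, put $y_i=s_iy_{i-1}s_i$. By \eqref{conj}, all $y_i$ are straight of the same length. So the lengths add in the factorization $y_0^n=s_1\cdot y_1^{n-1}\cdot(s_1y_0)$. By induction on $n$, some reduced expression of $y_0^n$ begins with $s_1\cdots s_n$. Since $W_K$ is finite, the process stops. It ends at an element $w\sigma$, where $w\in{}^K\tW\cap W_Kw'W_K$ is $\sigma$-straight and $[w]=[b]$. By Proposition \ref{cell} a), we have $\bK_\sigma(\bI w\bI)\subset[b]$.
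\end{proof}

\end{document}
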